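\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption (A)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Bf}{\mathbf{B}}
\newcommand{\Cf}{\mathbf{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lap}{\Delta_m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fh}{\widehat{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\Large\bf Inversion of toroidal inertial waves from partial measurements:\\
Tangential cone condition and convergence without Cauchy data}
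\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of viscosity and differential rotation from one toroidal inertial wave observed in a band of latitudes. Nguyen, Fournier, Gizon and Hohage verified the tangential cone condition for this problem when exact Cauchy data at the edges of the band are given, and asked whether this hypothesis can be relaxed. We show that without it the condition fails for every nonzero source, in every ball and with every constant. Nevertheless, the unmodified Landweber iteration is a locally convergent regularization method for every nonzero source and an open dense set of true parameters. If four boundary values are added to the unknowns, the cone condition and local convergence hold for all sources and parameters. For generic sources we also prove global simultaneous identifiability in the band, with rates $O(\delta)$ for the viscosity and $O(\delta^{1/2})$ for the rotation at noise level $\delta$.
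\end{abstract}

\paragraph{Keywords.} Inverse problems, inertial waves, partial data, Landweber iteration, tangential cone condition, conditional stability.

\section{Introduction}

\emph{Solar inertial modes} are sensitive to the differential rotation $\Omega$ and the turbulent viscosity $\gamma$ of the Sun \cite{Gizon21}. In the toroidal model of \cite{Fournier22}, each azimuthal component $\Psi$ of the stream function solves an equation of Orr--Sommerfeld type. Since the polar regions are hard to observe, the practical inverse problem is to find $(\gamma,\Omega)$ from the values of $\Psi$ in a band $I'$ of latitudes.

Nguyen, Fournier, Gizon and Hohage \cite{NFGH} began the mathematical analysis of this problem. Their convergence guarantee rests on the \emph{tangential cone condition} (TCC) of \cite{HNS95}. They verify it for full measurements \cite[Sec.~5.1]{NFGH}. For partial measurements they need the exact values of $\Psi$ and $\Psi'$ on $\partial I'$ \cite[Sec.~5.2]{NFGH}. These values cannot be read off from noisy $L^2$-data, and the numerical experiments in \cite{NFGH} do not use them. Whether the hypothesis can be relaxed is left open in \cite[Secs.~5.2 and 7]{NFGH}.

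The difficulty is a familiar one. The TCC is usually available only when the whole state is observed; see \cite{HWN22} and the discussion in \cite{Kaltenbacher}. For restricted observations, Kaltenbacher \cite{Kaltenbacher} obtains convergence of variational and Newton-type methods from range invariance, often after enlarging the parameter space. Convergence of the Landweber iteration also follows from H\"older stability \cite{dHQS12}, but the present forward operator is not injective.

\paragraph{Contributions.} Let $F$ be the forward operator for partial measurements, with no Cauchy data imposed.
\begin{enumerate}[(1)]
\item For every nonzero source, $F$ violates the TCC and its weak form in every ball and with every constant (Theorem~\ref{thm:failure}). Appending the Cauchy data to the output of $F$ does not change this.
\item Our main result is that the Landweber iteration for $F$ still converges locally, for exact and for noisy data (Theorem~\ref{thm:main}). This holds for every nonzero source on an open dense set of true parameters, and for every true parameter on an open dense set of sources. Any discrepancy constant $\tau>1$ is allowed.
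\item If four boundary values are reconstructed along with $(\gamma,\Omega)$, the TCC holds without exception (Theorem~\ref{thm:extended}). This needs no Cauchy data, no smallness condition, and no knowledge of the source outside the band.
\item For generic sources, the data determine $\gamma$ and $\Omega|_{I'}$ simultaneously, globally and stably (Theorem~\ref{thm:stability}). The identifiability result of \cite{NFGH} is local, uses full data, and assumes that one of the two parameters is known.
\end{enumerate}
We do not decide whether the unmodified iteration converges on the exceptional set in (2).

The starting point is that the polar caps influence the data only through the finite-dimensional space of homogeneous solutions in the band. This influence is nonlinear enough to destroy the TCC. Generically, however, it lies in the range of the derivative of $F$, and the errors it causes are summable along the iteration.

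\paragraph{Structure.} Section~\ref{sec:model} fixes the setting, and Section~\ref{sec:caps} analyzes perturbations of the rotation in the caps. Section~\ref{sec:tcc} treats the TCC, Section~\ref{sec:convergence} the Landweber iteration, and Section~\ref{sec:ident} identifiability. Section~\ref{sec:outlook} lists open questions. Two technical lemmas are proved in the appendices.

\section{Model and observation of inertial waves}\label{sec:model}

\subsection{Separated equation}

Fix a wavenumber $m\in\mathbb Z\setminus\{0\}$, a frequency $\omega\in\R$ and a reference rotation rate $\Omega_{\rm ref}\in\R$, and put $\kappa:=\omega+m\Omega_{\rm ref}$. After rescaling the viscosity and the source, the sphere has radius one. We use the variable $x=\cos\theta\in I:=(-1,1)$ and write $s:=\sqrt{1-x^2}$. With
\[
\Lap u:=(s^2u')'-m^2s^{-2}u,\qquad \Cf(\Omega)u:=(s^2\Omega)''u-\Omega\Lap u,
\]
the separated equation of \cite[Sec.~2.2]{NFGH} for the parameter $p=(\gamma,\Omega)$ becomes
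\begin{equation}\label{eq:model}
\Bf(p)\Psi:=\gamma\Lap^2\Psi+i\kappa\Lap\Psi+im\Cf(\Omega)\Psi=f,\qquad f\in L^2(I).
\end{equation}

Let $\Hc^t_m$ be the space of all $u$ with $u(\cos\theta)e^{im\phi}\in H^t(\mathbb S^2)$. These spaces encode the conditions at the poles. They form a Hilbert scale with $\Hc^0_m=L^2(I)$, and on compact subintervals they agree with the usual Sobolev spaces. Rotation profiles are real-valued throughout. We put
\[
X:=\R\times\Hc^2_0,\qquad X_1:=\R\times\Hc^1_0 .
\]
The parameter space is $X$, as in \cite[Sec.~5]{NFGH}, with any equivalent inner product.

Transposes and dual spaces refer to the bilinear pairing $(u,z):=\int uz\,dx$. The linear part of $p\mapsto\Bf(p)$ is $\Bf'(\xi)=\delta\gamma\,\Lap^2+im\Cf(h)$ for $\xi=(\delta\gamma,h)$. Define
\[
a(z):=s^2z'+xz=s^3(z/s)',\qquad b(z):=s^2z''+m^2s^{-2}z .
\]
The product rule and partial integration give
\begin{align}
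\Cf(h)^\top z&=(s^2h)''z-\Lap(hz)=-2h'a(z)-h(\Lap+2)z,\label{eq:CT}\\
(\Cf(h)u,z)&=\int_I h\,\big[2u'a(z)+u\,b(z)\big]\,dx\qquad\text{for }h\in C_c^\infty(I).\label{eq:Cform}
\end{align}
Let $\Dc$ be the set of all $p\in X$ with $\gamma>0$ for which $\Bf(p)$ is injective on $\Hc^4_m$. It contains the parameters in $X$ covered by the well-posedness results of \cite{NFGH}. The next lemma is a variant of the lifted regularity result in \cite[Sec.~3.4]{NFGH}.

\begin{lemma}[Mapping properties]\label{lem:mapping}
The set $\Dc$ is open. For $p\in\Dc$ and $0\le t\le4$, the operators $\Bf(p)$ and $\Bf(p)^\top$ are isomorphisms $\Hc^t_m\to\Hc^{t-4}_m$. Locally uniformly in $p$, the operator $M_p(\xi):=\Bf(p)^{-1}\Bf'(\xi)$ satisfies
\begin{equation}\label{eq:M}
\|M_p(\xi)\|_{L^2\to L^2}\le C\|\xi\|_{X_1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(s^2h)''=\Delta_0h-2xh'-2h$, and $-xh'=\cot\theta\,\partial_\theta h$ is an entry of the spherical Hessian of $h$ in an orthonormal frame. Hence $\|(s^2h)''\|_{L^2}\le C\|h\|_{\Hc^2_0}$. Since $H^2(\mathbb S^2)$ is a Banach algebra embedded in $L^\infty$, both $\Cf(h)$ and $\Cf(h)^\top$ map $\Hc^2_m$ to $L^2$ with norm at most $C\|h\|_{\Hc^2_0}$. Thus $\Bf(p)$ and $\Bf(p)^\top$ are compact perturbations of the isomorphism $\gamma\Lap^2:\Hc^4_m\to L^2$. If $\Bf(p)$ is injective, it is bijective. Then $\Bf(p)^\top$ is injective, hence bijective as well. This proves openness and the case $t=4$. Duality gives $t=0$, and interpolation gives the rest.

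In \eqref{eq:CT} write $h'a(z)=(sh')(sz'+xz/s)$. As $m\ne0$, the second factor is bounded by a multiple of the surface gradient of $ze^{im\phi}$. Therefore $\|\Bf'(\xi)^\top z\|_{L^2}\le C\|\xi\|_{X_1}\|z\|_{\Hc^4_m}$, and \eqref{eq:M} follows by duality.
\end{proof}

The parameter-to-state map $S(p):=\Bf(p)^{-1}f$ is analytic from $\Dc$ to $\Hc^4_m$, with
\begin{equation}\label{eq:series}
S(p+\xi)=\sum\nolimits_{j\ge0}(-M_p(\xi))^jS(p)\qquad\text{for small }\xi .
\end{equation}

\subsection{Partial observation}

The observed band is $I'=(x_-,x_+)$ with $-1<x_-<x_+<1$. The \emph{caps} are $U_-:=(-1,x_-)$ and $U_+:=(x_+,1)$. Let $Y:=L^2(I';\Cx)$ with the real inner product $\langle u,g\rangle:=\Re(u,\bar g)$. Let $L$ be the restriction to $I'$, so that $L^*$ is the extension by zero. The forward operator is
\[
F:=L\circ S:\Dc\to Y .
\]
For $\gamma>0$ and $\Omega\in H^2(I')$ we introduce
\[
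N(p):=\{u\in H^4(I'):\Bf(p)u=0\},\qquad Z:=\{z\in H^4(I'):z^{(j)}(x_+)=0,\ 0\le j\le3\}.
\]

\begin{lemma}[Homogeneous solutions]\label{lem:N}
The space $N(p)$ has real dimension $8$, and $\Bf(p)^\top:Z\to Y$ is an isomorphism. A function $u\in Y$ lies in $N(p)$ if and only if $(u,\Bf(p)^\top z)=0$ for all $z\in H^4_0(I')$.
\end{lemma}

\begin{proof}
On $I'$, both $\Bf(p)$ and $\Bf(p)^\top$ have the leading coefficient $\gamma s^4\ge c>0$ and lower-order coefficients in $L^2$. Their initial value problems are uniquely solvable, which gives the first two claims. It follows that $\Bf(p)^\top H^4_0(I')$ is closed and has complex codimension $4$. Its annihilator contains $N(p)$ by partial integration, and so equals $N(p)$.
\end{proof}

Let $X_U:=\{(0,h)\in X:h=0\text{ on }I'\}$; we write $h$ for $(0,h)$. For $h\in X_U$ we have $N(p+h)=N(p)$, and both $F(p+h)-F(p)$ and $F'[p]h$ lie in $N(p)$. We call $p\in\Dc$ \emph{regular} if
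\begin{equation}\label{eq:regular}
F'[p]X_U=N(p).
\end{equation}
If $p^\dagger$ is regular, there is an $8$-dimensional subspace $W\subset X_U$ on which $F'[p^\dagger]$ is injective. By continuity and a dimension count,
\begin{equation}\label{eq:W}
F'[p]:W\to N(p)\ \text{ is bijective with uniformly bounded inverse for $p$ near $p^\dagger$.}
\end{equation}
In particular, the regular parameters form an open set.

\section{Perturbations in the polar caps}\label{sec:caps}

We now show that regularity is generic. For $p\in\Dc$ and $g\in Y$, define the adjoint state $z_g:=(\Bf(p)^\top)^{-1}L^*\bar g\in\Hc^4_m$.

\subsection{Non-vanishing of state and adjoint state}

\begin{lemma}[Adjoint state]\label{lem:adjoint}
If $g\in N(p)\setminus\{0\}$, then $a(z_g)\neq0$ on an open dense subset of at least one cap.
\end{lemma}

\begin{proof}
If $z_g$ vanished on both caps, it would lie in $H^4_0(I')$, and Lemma~\ref{lem:N} would give $\|g\|^2=(g,\Bf(p)^\top z_g)=0$. So on one cap $z_g$ is a nontrivial solution of $\Bf(p)^\top z=0$, and it vanishes on no subinterval of that cap. If $a(z_g)=0$ on a subinterval, then $z_g$ is a nonzero multiple of $s$ there. This is impossible because
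\[
\Re\big(\Bf(p)^\top s\big)=\gamma\Lap^2s=\gamma\big(4s+2(m^2-1)s^{-1}+(m^2-1)^2s^{-3}\big)>0 .\qedhere
\]
\end{proof}

\begin{lemma}[State]\label{lem:state}
Let $f\ne0$. The set $\Dc_0$ of all $p\in\Dc$ for which $S(p)$ vanishes identically on neither cap is open and dense in $\Dc$.
\end{lemma}

\begin{proof}
Openness is clear. By symmetry it suffices to exclude that $S(p)=0$ on $U_-$ for all $p$ in a nonempty open set. Suppose that this happens, and put $\Psi_0:=\Lap^{-2}f$. The function
\[
\zeta\mapsto\big(\Id+i\zeta\Lap^{-2}(\kappa\Lap+m\Cf(\Omega))\big)^{-1}\Psi_0
\]
is holomorphic outside a discrete subset of $\Cx\setminus\{0\}$, since the operator multiplying $\zeta$ is compact on $\Hc^4_m$. Its value at $\zeta=1/\gamma$ is $\gamma S(\gamma,\Omega)$. By the identity theorem, its Taylor coefficients at $0$ vanish on $U_-$. Varying $\Omega$, we find that $\Psi_0$ and $\Lap^{-2}\Cf(h)\Psi_0$ vanish on $U_-$ for all real $h\in C_c^\infty(I)$.

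The function $z_1:=\big(\frac{1-x}{1+x}\big)^{|m|/2}$ satisfies $\Lap z_1=0$, and $z_1e^{im\phi}$ is smooth at the pole $x=1$. Let $z:=\chi z_1$, where $\chi$ is smooth, vanishes near $-1$ and equals $1$ on $[x_-,1]$. Then $z\in\Hc^4_m$ and $\Lap^2z=0$ outside $U_-$, so
\[
(\Cf(h)\Psi_0,z)=(\Lap^{-2}\Cf(h)\Psi_0,\Lap^2z)=0 .
\]
By \eqref{eq:Cform}, $2\Psi_0'a(z_1)+\Psi_0b(z_1)=0$ on $[x_-,1)$. Here $a(z_1)=(x-|m|)z_1$ has no zero, and $\Psi_0(x_-)=0$. Hence $\Psi_0=0$, which contradicts $f\neq0$.
\end{proof}

\subsection{Oscillating perturbations}

The next lemma, proved in Appendix~\ref{app:osc}, provides perturbations that are invisible to first order and have an explicit effect at third order.

\begin{lemma}[Oscillations]\label{lem:osc}
Let $p\in\Dc$, $\Psi=S(p)$ and $z\in\Hc^4_m$. Let $U$ be a cap and $\varphi\in C_c^\infty(U;\R)$. There are a compact interval $J$ with $\operatorname{supp}\varphi\subset J\subset U$ and smooth real functions $H_n$ supported in $J$ such that $h_n:=H_n'$ satisfies $F'[p]h_n=0$ and the following holds. With
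\[
u_n:=\Bf(p)^{-1}\Cf(h_n)\Psi,\qquad z_n:=(\Bf(p)^\top)^{-1}\Cf(h_n)^\top z,
\]
we have, uniformly on $J$ as $n\to\infty$,
\begin{equation}\label{eq:osc}
\begin{gathered}
H_n=\varphi\,(\cos nx+\cos2nx)+o(1),\qquad u_n=o(1),\qquad a(z_n)=o(1),\\
u_n'=\frac{\Psi}{\gamma s^2}H_n+o(1),\qquad a(z_n)'=-\frac{2a(z)}{\gamma s^2}H_n+o(1).
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{eq:cubic}
(\Cf(h_n)u_n,z_n)\to\frac{9}{4\gamma^2}\int_U\Psi\,a(z)\,\varphi^3s^{-4}\,dx .
\end{equation}
\end{lemma}

Let $F_j(p,h)$ denote the coefficient of $t^j$ in $F(p+th)$.

\begin{corollary}\label{cor:cubic}
Let $p\in\Dc$ and $g\in Y$. If $\langle F_3(p,h),g\rangle=0$ for all $h\in X_U$ with $F'[p]h=0$, then $\Im\big(S(p)\,a(z_g)\big)=0$ on both caps.
\end{corollary}

\begin{proof}
By \eqref{eq:series}, $F_3(p,h)=im^3L(\Bf(p)^{-1}\Cf(h))^3S(p)$. Taking $z=z_g$ in Lemma~\ref{lem:osc}, we get $0=\langle F_3(p,h_n),g\rangle=-m^3\Im(\Cf(h_n)u_n,z_n)$. Now use \eqref{eq:cubic} with arbitrary $\varphi$.
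\end{proof}

\subsection{Regular parameters}

\begin{proposition}[Genericity]\label{prop:generic}
\leavevmode
\begin{enumerate}[(i)]
\item For every $f\ne0$, the regular parameters are open and dense in $\Dc$.
\item For every $p\in\Dc$, the sources for which $p$ is regular are open and dense in $L^2(I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Openness follows from continuity, as in \eqref{eq:W}.

(i) Suppose that a nonempty open set $O\subset\Dc$ contains no regular parameter. By Lemma~\ref{lem:state} we may assume $O\subset\Dc_0$. Choose $p_1\in O$ at which the rank of $F'[p]|_{X_U}$ is maximal. Near $p_1$, the map $p\mapsto F(p)-F(p_1)$ from $p_1+X_U$ to $N(p_1)$ has constant rank less than $8$. By the rank theorem \cite[Sec.~2.5]{AMR}, its image lies locally in a submanifold of positive codimension. So there is a smooth real function $\sigma$ near $0\in N(p_1)$ with $\nabla\sigma\ne0$ such that $\sigma(F(p)-F(p_1))=0$ for all $p\in p_1+X_U$ near $p_1$. For these $p$, put $g(p):=\nabla\sigma(F(p)-F(p_1))$, and let $z(p)$ be the adjoint state for $p$ and $g(p)$.

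If $h\in X_U$ and $F'[p]h=0$, then
\[
0=\sigma\big(F(p+th)-F(p_1)\big)=t^2\langle F_2(p,h),g(p)\rangle+t^3\langle F_3(p,h),g(p)\rangle+O(t^4).
\]
Corollary~\ref{cor:cubic} yields
\begin{equation}\label{eq:imzero}
\Im\big(S(p)\,a(z(p))\big)=0\quad\text{on both caps, for all $p\in p_1+X_U$ near $p_1$.}
\end{equation}
Apply Lemma~\ref{lem:osc} at $p_1$ with $z=z(p_1)$, and differentiate \eqref{eq:imzero} at $p_1$ in the direction $h_n$. The derivative of $g$ vanishes since $F'[p_1]h_n=0$. The derivatives of $S(p)$ and $z(p)$ are therefore $-imu_n$ and $-imz_n$, and we obtain $\Re\big(u_na(z)+\Psi a(z_n)\big)=0$ on $J$. Differentiating in $x$ and inserting \eqref{eq:osc} shows that $\Re(\Psi a(z))H_n\to0$ uniformly on $J$. Hence $\Re(\Psi a(z))\varphi=0$. As $\varphi$ was arbitrary, this and \eqref{eq:imzero} give $\Psi a(z)=0$ on both caps. By Lemma~\ref{lem:adjoint}, $\Psi$ vanishes on a cap, contradicting $p_1\in\Dc_0$.

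(ii) Neither $N(p)$ nor $z_g$ depends on $f$. If $g\in N(p)$ is orthogonal to $F'[p]X_U$, then \eqref{eq:Cform} gives
\begin{equation}\label{eq:orth}
\Im\big(2\Psi'a(z_g)+\Psi b(z_g)\big)=0\quad\text{on both caps},\qquad\Psi=S(p).
\end{equation}
By Lemma~\ref{lem:adjoint} we can successively choose distinct points $x_1,\dots,x_8$ in the caps and numbers $\zeta_j\in\Cx$ such that each functional $g\mapsto\Im(\zeta_ja(z_g)(x_j))$ is nonzero on the common kernel in $N(p)$ of the preceding ones. Take $\Psi\in C_c^\infty(I)$ with $\Psi(x_j)=0$ and $\Psi'(x_j)=\zeta_j$. Then \eqref{eq:orth} forces $g=0$, so $p$ is regular for the source $f_0:=\Bf(p)\Psi$. Fix a corresponding space $W$. The determinant of $F'[p]:W\to N(p)$ in fixed bases is a real polynomial in $f$ that does not vanish at $f_0$. It has finitely many zeros on each real line through $f_0$, which proves density.
\end{proof}

\section{Tangential cone condition}\label{sec:tcc}

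The TCC with constant $\eta$ requires that
\begin{equation}\label{eq:tcc}
\|F(q)-F(p)-F'[p](q-p)\|\le\eta\|F(q)-F(p)\|
\end{equation}
for all $p,q$ in a ball. In \cite{NFGH} it is used with $\eta=C\|q-p\|$. It implies the weak TCC of \cite{Scherzer95},
\begin{equation}\label{eq:wtcc}
\langle F(q)-F(p)-F'[p](q-p),F(q)-F(p)\rangle\le\eta\|F(q)-F(p)\|^2 ;
\end{equation}
see also \cite{Kindermann17}, where the borderline case $\eta=1$ is considered.

\subsection{Partial measurement without Cauchy data}

\begin{theorem}[Failure of the TCC]\label{thm:failure}
Let $f\ne0$. There is no ball in $\Dc$ on which \eqref{eq:tcc} or \eqref{eq:wtcc} holds with a finite constant $\eta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:state} and Proposition~\ref{prop:generic}, every open ball contains a regular $p\in\Dc_0$. Take $g\in N(p)\setminus\{0\}$. By Lemma~\ref{lem:adjoint}, $S(p)a(z_g)$ is nonzero somewhere in the caps. Replacing $g$ by $ig$ if necessary, the same holds for its imaginary part. Corollary~\ref{cor:cubic} then provides $h\in X_U$ with $F'[p]h=0$ and $F_3(p,h)\ne0$. Thus $n_t:=F(p+th)-F(p)\in N(p)$ is nonzero for small $t\neq0$.

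Fix $\lambda>0$. By \eqref{eq:W} there is $w_t\in W$ with $F'[p]w_t=(\lambda-1)n_t$ and $\|w_t\|=O(\|n_t\|)$. For $q_t:=p+th+w_t$, continuity of $F'$ gives, as $t\to0$,
\[
F'[p](q_t-p)=(\lambda-1)n_t,\qquad F(q_t)-F(p)=\lambda n_t+o(\|n_t\|).
\]
Since $q_t\to p$, condition \eqref{eq:wtcc} implies $\lambda\le\eta\lambda^2$. This is false for small $\lambda$.
\end{proof}

\begin{remark}
All data differences in this proof lie in the finite-dimensional space $N(p)$. The theorem therefore remains true if the data are measured in $H^4(I')$, or if the Cauchy data on $\partial I'$ are appended to $F(p)$. The viscosity is not varied in the pairs $(p,q_t)$.
\end{remark}

\subsection{Partial measurement with unknown boundary values}

The TCC can be restored by replacing the caps with four complex unknowns. For $p=(\gamma,\Omega)\in\R^+\times H^2(I')$ and $c\in\Cx^4$, let $\Fh(p,c)$ be the function $u\in Y$ with
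\begin{equation}\label{eq:extended}
(u,\Bf(p)^\top z)=\int_{I'}fz\,dx+\sum\nolimits_{j=0}^3c_jz^{(j)}(x_-)\qquad\text{for all }z\in Z .
\end{equation}
It exists and is unique by Lemma~\ref{lem:N}. Partial integration shows that every solution $u\in H^4(I')$ of $\Bf(p)u=f$ equals $\Fh(p,c)$ for exactly one $c$. Conversely, $\Fh(p,c)$ is such a solution, since by Lemma~\ref{lem:N} it differs from one by an element of $N(p)$. In particular, the exact data $F(p^\dagger)$ equal $\Fh(p^\dagger,c^\dagger)$ for some $c^\dagger$.

\begin{theorem}[TCC -- unknown boundary values]\label{thm:extended}
For all $f\in L^2(I')$, all $p,q\in\R^+\times H^2(I')$ and all $c,\tilde c\in\Cx^4$,
\[
\|\Fh(q,\tilde c)-\Fh(p,c)-\Fh'[p,c](q-p,\tilde c-c)\|\le C\|q-p\|_{\R\times H^1(I')}\|\Fh(q,\tilde c)-\Fh(p,c)\| .
\]
The constant $C$ is locally uniform in $p$ and independent of $q$, $c$, $\tilde c$ and $f$.
\end{theorem}

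\begin{proof}
Write \eqref{eq:extended} as $\widehat\Bf(p)u=f+\ell_c$ in $Z'$. Here $\widehat\Bf(p):Y\to Z'$ is an isomorphism that depends affinely on $p$, and $\ell_c$ is linear in $c$ and independent of $p$. Put $\widehat M(\xi):=\widehat\Bf(p)^{-1}\widehat\Bf'(\xi)$. By \eqref{eq:CT}, $\|\widehat M(\xi)\|_{Y\to Y}\le C\|\xi\|_{\R\times H^1(I')}$. The derivative of $\Fh$ is
\[
\Fh'[p,c](\xi,d)=\widehat\Bf(p)^{-1}\ell_d-\widehat M(\xi)\Fh(p,c).
\]
Let $w:=\Fh(q,\tilde c)-\Fh(p,c)$. From $\Id+\widehat M(q-p)=\widehat\Bf(p)^{-1}\widehat\Bf(q)$ we obtain
\begin{equation}\label{eq:ext-id}
\begin{aligned}
(\Id+\widehat M(q-p))\,w&=\Fh'[p,c](q-p,\tilde c-c),\\
(\Id+\widehat M(q-p))\,\Fh'[q,\tilde c](\xi,d)&=\Fh'[p,c](\xi,d)-\widehat M(\xi)w .
\end{aligned}
\end{equation}
The first identity says that the Taylor remainder equals $-\widehat M(q-p)w$.
\end{proof}

This is the resolvent argument used for full data in \cite[Sec.~5.1]{NFGH}. It applies here because the boundary unknowns enter \eqref{eq:extended} as sources that do not depend on $p$.

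\section{Convergence of the Landweber iteration}\label{sec:convergence}

Let $y=F(p^\dagger)$ and $\|y^\delta-y\|\le\delta$. Given a step size $\mu>0$, the Landweber iteration is
\begin{equation}\label{eq:landweber}
p^\delta_{k+1}=p^\delta_k-\mu F'[p^\delta_k]^*\big(F(p^\delta_k)-y^\delta\big),\qquad p_0^\delta=p_0 .
\end{equation}
For $\delta>0$ it is stopped at the first index $k_*=k_*(\delta,y^\delta)$ with $\|F(p^\delta_{k_*})-y^\delta\|\le\tau\delta$.

\subsection{A convergence criterion}

In this subsection $X$ and $Y$ are arbitrary real Hilbert spaces.

\begin{assumption}
The map $F$ is continuously differentiable on a ball around $p^\dagger$. There are a constant $C$ and a Hilbert--Schmidt operator $K$ from $X$ into a Hilbert space with the following property. For all $p,q$ in the ball there exist $R\in\Lc(Y)$, $T\in\Lc(X)$, $Q\in\Lc(X,Y)$ and $v\in X$ such that
\begin{align}
(\Id+R)\big(F(q)-F(p)\big)&=F'[p](q-p+v),\label{eq:A1}\\
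(\Id+R)F'[q]&=F'[p](\Id+T)+Q,\label{eq:A2}
\end{align}
and, for all $\xi\in X$,
\begin{equation}\label{eq:A3}
\begin{aligned}
\|R\|&\le C\|q-p\|,&\|T\xi\|+\|T^*\xi\|&\le C\|q-p\|\,\|K\xi\|,\\
\|Q\|&\le C\|F(q)-F(p)\|,\quad&|\langle v,\xi\rangle|&\le C\|q-p\|^2\|K\xi\| .
\end{aligned}
\end{equation}
\end{assumption}

Left factors such as $\Id+R$ go back to \cite{HNS95}, and a term of the type $Q$ appears in \cite{BNS97}. Right factors express range invariance \cite{DES98,Kaltenbacher}. Our problem requires all three. The vector $v$ accounts for the failure of the TCC.

\begin{proposition}[Convergence criterion]\label{prop:abstract}
Let Assumption (A) hold, and let $\tau>1$ and $\mu\|F'[p^\dagger]\|^2<2$. There are $\varepsilon_1,\Lambda>0$ such that the following holds whenever $\varepsilon:=\|p_0-p^\dagger\|\le\varepsilon_1$.
\begin{enumerate}[(i)]
\item For exact data, the iterates converge in $X$ to some $p_\infty$ with $F(p_\infty)=y$.
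\item For $\delta>0$, we have $k_*\le(\Lambda\varepsilon/(\tau\delta))^2$, and $\|p^\delta_k-p^\dagger\|\le\Lambda\varepsilon$ for $k\le k_*$.
\item As $\delta\to0$, $p^\delta_{k_*}\to p_\infty$ in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
After scaling $F$, $y^\delta$ and $\delta$ by $\sqrt\mu$ and shrinking the ball, we may assume $\mu=1$ and $\sup\|F'\|^2<2$. Then $F$ is Lipschitz, and so is $F'$ by \eqref{eq:A2}. We drop the superscript $\delta$ and put
\[
A_k:=F'[p_k],\qquad r_k:=F(p_k)-y^\delta,\qquad d_k:=A_k^*r_k=p_k-p_{k+1}.
\]
We claim that there are $\varepsilon_0>0$ and $\Lambda\ge1$ with the following property. Let $F(p^*)=y$, $\|p^*-p^\dagger\|\le\varepsilon_0$ and $\varepsilon:=\|p_0-p^*\|\le\varepsilon_0$. If $\|r_k\|\ge\tau\delta$ for all $k<n$, then
\begin{equation}\label{eq:claim}
\|p_n-p^*\|^2+\sum\nolimits_{k<n}\|r_k\|^2\le\Lambda^2\varepsilon^2 .
\end{equation}
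This is trivial for $n=0$. Let $n\geq1$, assume the claim for smaller indices, and set
\[
\varrho:=\Lambda\varepsilon,\qquad e_k:=p_k-p^*,\qquad E^2:=\sum\nolimits_{k<n}\|r_k\|^2,\qquad V:=\sum\nolimits_{k<n}\|Kd_k\| .
\]
The constants $c,C>0$ below do not depend on $n$, $\Lambda$, $p^*$, $p_0$ or the noise. Since $\varepsilon_0$ is chosen after $\Lambda$, we may take $\varrho$ as small as needed. For $k<n$ we have $\|e_k\|\le\varrho$ and
\[
\tfrac12\|F(p_k)-y\|\le\|r_k\|\le\tfrac{\tau}{\tau-1}\|F(p_k)-y\|\le C\|e_k\| .
\]
Hence $E\le C\varrho$ and $\|d_k\|\le C\varrho$, and $p_n$ lies in the ball.

\emph{Step 1: Decay of the residual.} From $r_{k+1}=r_k-A_kd_k+O(\|d_k\|^2)$ we get
\[
\|r_{k+1}\|^2\le\|r_k\|^2-2\|d_k\|^2+\|A_kd_k\|^2+C\varrho\|d_k\|^2\le\|r_k\|^2-c\|d_k\|^2 .
\]
Thus $\sum_{j\le k<n}\|d_k\|^2\le C\|r_j\|^2$ for $j<n$. Taking $j=0$, and summing over $j$, respectively, we obtain
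\begin{equation}\label{eq:step1}
\sum\nolimits_{k<n}\|d_k\|^2\le C\varepsilon^2,\qquad\sum\nolimits_{k<n}(k+1)\|d_k\|^2\le CE^2 .
\end{equation}

\emph{Step 2: Decay of the increments.} Use \eqref{eq:A2} with $(p,q)=(p_k,p_{k+1})$:
\[
d_{k+1}=A_k^*r_{k+1}+T^*A_k^*r_{k+1}+Q^*r_{k+1}-A_{k+1}^*R^*r_{k+1}.
\]
Here $\|R\|+\|T\|+\|A_{k+1}-A_k\|\le C\|d_k\|$ and $\|Q\|\le C(\|A_kd_k\|+\|d_k\|^2)$. Therefore
\[
d_{k+1}=(\Id-A_k^*A_k)d_k+A_k^*\zeta+\zeta',
\]
where $\zeta:=-R^*r_{k+1}$ and
\[
\|\zeta\|\le C\|d_k\|\|r_k\|,\qquad\|\zeta'\|\le C\big(\|d_k\|^2+\|A_kd_k\|\|r_k\|\big).
\]
We have $\|(\Id-A_k^*A_k)d_k\|^2\le\|d_k\|^2-c\|A_kd_k\|^2$ and $|\langle(\Id-A_k^*A_k)d_k,A_k^*\zeta\rangle|\le\|A_kd_k\|\|\zeta\|$. Expanding the square, and using Young's inequality and $\|d_k\|\le C\|r_k\|$, we find
\[
\|d_{k+1}\|^2+c\|A_kd_k\|^2\le\|d_k\|^2+C\|d_k\|^2\big(\|r_k\|^2+\|d_k\|\big).
\]
If $(k+1)\|d_k\|\le1$, this implies
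\[
(k+1)^2\|d_{k+1}\|^2+c(k+1)^2\|A_kd_k\|^2\le k^2\|d_k\|^2+C(k+1)\|d_k\|^2+C\|r_k\|^2 .
\]
Suppose that $(k+1)\|d_k\|\le1$ for all $k<j$, where $1\le j\le n$; this is true for $j=1$. Summation and \eqref{eq:step1} give
\[
j^2\|d_j\|^2+c\sum\nolimits_{k<j}(k+1)^2\|A_kd_k\|^2\le CE^2 .
\]
As $E\le C\varrho$ is small, it follows that $(j+1)\|d_j\|\le1$. By induction on $j$,
\begin{equation}\label{eq:step2}
(k+1)\|d_k\|\le1\quad(k<n),\qquad\sum\nolimits_{k<n}(k+1)^2\|A_kd_k\|^2\le CE^2 .
\end{equation}

\emph{Step 3: Length of the path $(Kp_k)$.} Put $A:=F'[p^*]$, and let $R_k,T_k,Q_k$ belong to the pair $(p,q)=(p^*,p_k)$. Then $\|R_k\|\le C\varrho$ and $\|Q_k\|\le C\|r_k\|$. With $\rho_k:=(\Id+R_k^*)^{-1}r_k$, the adjoint of \eqref{eq:A2} gives
\[
d_k=A^*\rho_k+T_k^*A^*\rho_k+Q_k^*\rho_k .
\]
We apply $K$ and absorb the middle term by \eqref{eq:A3}, which yields $\|KA^*\rho_k\|\le2\|Kd_k\|+C\|r_k\|^2$. Consequently $\sigma_k:=d_k+T_kd_k$ has the form
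\[
\sigma_k=A^*\rho_k+\beta_k,\qquad\|\rho_k\|\le2\|r_k\|,\qquad\|\beta_k\|\le C\varrho\|Kd_k\|+C\|r_k\|^2 .
\]
On the other hand, $A\sigma_k=(\Id+R_k)A_kd_k-Q_kd_k$ by \eqref{eq:A2}. So \eqref{eq:step2} gives
\[
(k+1)\|A\sigma_k\|\le C(k+1)\|A_kd_k\|+C\|r_k\| .
\]
Lemma~\ref{lem:sum}(i) in Appendix~\ref{app:sum} and the bound $\|\sigma_k-d_k\|\le C\varrho\|Kd_k\|$ now show that
\begin{equation}\label{eq:step3}
\begin{split}
\sup_{\|w\|=1}\sum_k|\langle d_k,w\rangle|\le{}&C\Big(\sum_k\big(\|r_k\|^2+(k+1)^2\|A_kd_k\|^2\big)\Big)^{1/2}\\
&+C\sum_k\big(\varrho\|Kd_k\|+\|r_k\|^2\big),
\end{split}
\end{equation}
where $k$ runs over any subset of $\{0,\dots,n-1\}$. For the full set, Lemma~\ref{lem:sum}(ii) and \eqref{eq:step2} yield $V\le CE+C\varrho V$. Hence
\begin{equation}\label{eq:V}
V\le CE\le C\varrho .
\end{equation}

\emph{Step 4: Proof of the claim.} By \eqref{eq:A1} with $(p,q)=(p_k,p^*)$, we have $A_ke_k=(\Id+R)(F(p_k)-y)+A_kv$. Pairing with $r_k$ gives
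\[
\langle d_k,e_k\rangle\ge(1-\tau^{-1}-C\varrho)\|r_k\|^2-C\varrho^2\|Kd_k\| .
\]
We insert this into $\|e_{k+1}\|^2=\|e_k\|^2-2\langle d_k,e_k\rangle+\|d_k\|^2$ and sum over $k<n$. With \eqref{eq:step1} and \eqref{eq:V},
\[
\|e_n\|^2+E^2\le C_1(\varepsilon^2+\varrho^3)=C_1\varepsilon^2(1+\Lambda^3\varepsilon),
\]
where $C_1\geq1$ is independent of $\Lambda$. Taking $\Lambda^2:=2C_1$ and a sufficiently small $\varepsilon_0\le\Lambda^{-3}$ proves \eqref{eq:claim}.

\emph{Step 5: Convergence.} Let $\varepsilon_1:=\varepsilon_0/\Lambda$. Assertion (ii) follows from \eqref{eq:claim} with $p^*=p^\dagger$. For $\delta=0$, the estimates above hold for all $n$, so every series on the right of \eqref{eq:step3} converges. Applying \eqref{eq:step3} to the indices $j\le k<l$ shows that $(p_k)$ is a Cauchy sequence. Since $r_k\to0$, its limit satisfies $F(p_\infty)=y$. This is (i), and $\|p_\infty-p^\dagger\|\le\varepsilon_0$.

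For (iii) we argue as in \cite{HNS95}. Let $\delta_i\to0$, with stopping indices $k_i$, and let $p_j$ denote the iterates for exact data. For fixed $j$ we have $p_j^{\delta_i}\to p_j$ by continuity. Passing to subsequences, we may assume that $k_i$ is constant or tends to infinity. If $k_i=j$ for all $i$, then $F(p_j)=y$, so $p_j=p_\infty$. If $k_i\to\infty$, fix a large $j$ and apply \eqref{eq:claim} with the initial value $p_j^{\delta_i}$ and $p^*=p_\infty$. This gives $\limsup_i\|p^{\delta_i}_{k_i}-p_\infty\|\le\Lambda\|p_j-p_\infty\|$, and we let $j\to\infty$.
\end{proof}

\subsection{Application to inertial waves}

\begin{theorem}[Convergence -- partial measurement]\label{thm:main}
Let $F=L\circ S$ and let $p^\dagger\in\Dc$ be regular. For all $\tau>1$ and $\mu>0$ with $\mu\|F'[p^\dagger]\|^2<2$, the iteration \eqref{eq:landweber} has the properties (i)--(iii) of Proposition~\ref{prop:abstract} for every $p_0$ sufficiently close to $p^\dagger$.

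For every $f\ne0$ this applies to an open dense set of $p^\dagger\in\Dc$. For every $p^\dagger\in\Dc$ it applies to an open dense set of $f\in L^2(I)$.
\end{theorem}

\begin{proof}
The last two statements are Proposition~\ref{prop:generic}. It remains to verify Assumption (A). Let $p,q$ be near $p^\dagger$, and put $M:=M_p$ and $w:=S(q)-S(p)$. Since $\Id+M(q-p)=\Bf(p)^{-1}\Bf(q)$,
\begin{equation}\label{eq:ids}
\begin{aligned}
(\Id+M(q-p))\,w&=S'[p](q-p),\\
(\Id+M(q-p))\,S'[q]\xi&=S'[p]\xi-M(\xi)w .
\end{aligned}
\end{equation}
Let $\mathbf 1_U:=\Id-L^*L$ be multiplication by the indicator function of the caps. For $u\in L^2(I)$ and $z\in H^4_0(I')$, extended by zero,
\[
(M(\xi)\mathbf 1_Uu,\Bf(p)^\top z)=(\mathbf 1_Uu,\Bf'(\xi)^\top z)=0 .
\]
Thus $LM(\xi)\mathbf 1_Uu\in N(p)$ by Lemma~\ref{lem:N}. In view of \eqref{eq:W}, we may define $v\in W$ and $T:X\to W$ by
\begin{align*}
F'[p]v&=-LM(q-p)\mathbf 1_Uw,\\
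F'[p]T\xi&=-LM(\xi)\mathbf 1_Uw-LM(q-p)\mathbf 1_US'[q]\xi .
\end{align*}
Further, set $R:=LM(q-p)L^*$ and $Q\xi:=-LM(\xi)L^*(F(q)-F(p))$. Applying $L$ to \eqref{eq:ids} gives \eqref{eq:A1} and \eqref{eq:A2}.

By \eqref{eq:M}, the bounds on $R$ and $Q$ hold, and so do $\|w\|_{L^2}\le C\|q-p\|$ and $\|S'[q]\xi\|_{L^2}\le C\|\xi\|_{X_1}$. Hence
\[
\|v\|\le C\|q-p\|^2,\qquad\|T\xi\|\le C\|q-p\|\,\|\xi\|_{X_1}.
\]
Let $P$ be the orthogonal projection of $X$ onto $W$. Since $v=Pv$ and $T^*=T^*P$, the remaining bounds in \eqref{eq:A3} hold with $K\xi:=(\xi,P\xi)\in X_1\times X$. This operator is Hilbert--Schmidt: $P$ has finite rank, and the embedding $\Hc^2_0\hookrightarrow\Hc^1_0$ has the simple singular values $(1+l(l+1))^{-1/2}$, $l\ge0$.
\end{proof}

\begin{corollary}[Convergence -- unknown boundary values]\label{cor:extended}
Proposition~\ref{prop:abstract} applies to $\Fh$ at every point of $\R^+\times H^2(I')\times\Cx^4$ and for every source.
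\end{corollary}

\begin{proof}
By \eqref{eq:ext-id}, Assumption (A) holds with $v=0$, $T=0$ and $K=0$.
\end{proof}

\section{Identifiability and convergence rates}\label{sec:ident}

If $p^\dagger$ is regular, the implicit function theorem shows that near $p^\dagger$ the solutions of $F(p)=y$ in $p^\dagger+X_U$ form a submanifold of codimension $8$. The rotation in the caps is therefore not identifiable, as anticipated in \cite[Sec.~7]{NFGH}. We show that generically this is the only ambiguity. For related estimates for second-order equations, see \cite{HMN}.

Let $H^{-j}(I')$ be the dual of $H^j_0(I')$. Consider the following condition on $\Psi=S(p^\dagger)$:
\begin{equation}\label{eq:U}
\begin{gathered}
\Psi\text{ has no zero in }\overline{I'},\text{ and}\\
\xi\mapsto\Bf'(\xi)\Psi|_{I'}\text{ is injective on }\R\times H^2(I';\R).
\end{gathered}
\end{equation}

\begin{theorem}[Global simultaneous identifiability]\label{thm:stability}
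For every $p^\dagger\in\Dc$, condition \eqref{eq:U} holds for an open dense set of sources. Under this condition there is $C>0$ such that
\begin{equation}\label{eq:stability}
|\gamma-\gamma^\dagger|+\|\Omega-\Omega^\dagger\|_{H^{-2}(I')}\le C\big(1+\|p\|_{\R\times H^2(I')}\big)\|F(p)-F(p^\dagger)\|_Y
\end{equation}
for all $p\in\Dc$. The same holds with any value $\Fh(p,c)$ in place of $F(p)$.
\end{theorem}

\begin{proof}
Since $H^j(I')$ multiplies $H^{-j}(I')$ for $j=2,4$, the operator
\[
\mathcal T(\delta\gamma,h):=im\Psi(s^2h)''-imh\Lap\Psi+\delta\gamma\,\Lap^2\Psi
\]
maps $\R\times H^{-2}(I';\R)$ to $H^{-4}(I')$ with norm at most $C\|\Psi\|_{H^4(I')}$. Assume \eqref{eq:U}. The first term has closed range and a two-dimensional kernel, and the other two terms are compact. So $\mathcal T$ has closed range. If $\mathcal T(\delta\gamma,h)=0$, then $(s^2h)''\in H^{-2}(I')$, so $h\in L^2(I')$. This in turn gives $(s^2h)''\in L^2(I')$. Thus $\mathcal T$ is injective by \eqref{eq:U}, and hence bounded below.

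Let $u$ be $F(p)$ or $\Fh(p,c)$. On $I'$ we have $\mathcal T(p-p^\dagger)=-\Bf(p)(u-\Psi)$. By \eqref{eq:CT} and duality, $\Bf(p):Y\to H^{-4}(I')$ has norm at most $C(1+\|p\|_{\R\times H^2(I')})$. This proves \eqref{eq:stability}.

As $f\mapsto\Psi$ is an isomorphism, genericity can be checked for $\Psi\in\Hc^4_m$. Condition \eqref{eq:U} is open, because the lower bound on $\mathcal T$ persists under small perturbations. For density, start from a function $\Psi$ that is smooth in $I$. Fix $x_0\in I'$ and $\chi\in C_c^\infty(I)$ with $\chi=1$ on $I'$. We make three arbitrarily small changes, each small enough to preserve the properties already obtained.
\begin{enumerate}[(a)]
\item Subtract $\zeta\chi$ with $\zeta$ outside the null set $\Psi(\overline{I'})\subset\Cx$. Then $\Psi$ has no zero in $\overline{I'}$.
\item Add a real multiple of $i\Psi(x_0)(x-x_0)^2\chi$ so that $\Im(\bar\Psi\Lap\Psi)(x_0)\ne0$.
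\item Add a nonzero real multiple of $\Psi(x_0)(x-x_0)_+^4\chi$. Then $\Re(\bar\Psi\Lap^2\Psi)$ has a jump at $x_0$.
\end{enumerate}
Now let $\mathcal T(\delta\gamma,h)=0$ with real $h\in H^2(I')$. Multiplying by $\bar\Psi$ and taking real parts gives
\[
\delta\gamma\,\Re(\bar\Psi\Lap^2\Psi)+mh\Im(\bar\Psi\Lap\Psi)=0 .
\]
The second term is continuous, so $\delta\gamma=0$ by (c). Then $h=0$ near $x_0$ by (b). Finally, $\Psi(s^2h)''=h\Lap\Psi$ and (a) give $h=0$ on $I'$.
\end{proof}

\begin{corollary}[Rates]
For every $p^\dagger\in\Dc$ and an open dense set of sources, the reconstructions $p^\delta_{k_*}=(\gamma^\delta,\Omega^\delta)$ of Theorem~\ref{thm:main} satisfy, as $\delta\to0$,
\[
|\gamma^\delta-\gamma^\dagger|=O(\delta),\qquad\|\Omega^\delta-\Omega^\dagger\|_{L^2(I')}=O(\delta^{1/2}),\qquad\|\Omega^\delta-\Omega^\dagger\|_{H^2(I')}\to0 .
\]
The same holds for the reconstructions of Corollary~\ref{cor:extended}.
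\end{corollary}

\begin{proof}
Take a source for which $p^\dagger$ is regular and \eqref{eq:U} holds. The iterates are bounded, and $\|F(p^\delta_{k_*})-y\|\le(\tau+1)\delta$. The rates follow from \eqref{eq:stability} and the interpolation inequality $\|h\|_{L^2(I')}^2\le C\|h\|_{H^{-2}(I')}\|h\|_{H^2(I')}$ \cite[Ch.~1, Sec.~12]{LM}. By \eqref{eq:stability}, the limit $p_\infty$ agrees with $p^\dagger$ on $I'$, which gives convergence in $H^2(I')$. The proof for $\Fh$ is the same.
\end{proof}

\section{Conclusions and Outlook}\label{sec:outlook}

Exact Cauchy data are not needed for convergence guarantees in inertial wave inversion from a band of latitudes. Dropping them destroys the tangential cone condition for every nonzero source, yet the Landweber iteration converges near every regular parameter. Reconstructing four boundary values restores the cone condition in all cases.

Two questions remain open. We do not know whether the unmodified iteration converges near non-regular parameters, which form a closed nowhere dense set for each nonzero source. Moreover, Theorem~\ref{thm:main} concerns constant step sizes. It does not cover the Nesterov acceleration with backtracking used in the experiments of \cite{NFGH}.

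\appendix
\section{Proof of Lemma \ref{lem:osc}}\label{app:osc}

The proof uses explicit correctors, as is customary in homogenization. We write $\Bf=\Bf(p)$.

\paragraph{Construction.} Put $G_n^0:=-n^{-2}\varphi\,(\cos nx+\frac14\cos2nx)$, so that $G_n^0\to0$ in $C^1$. On compact subintervals, the $H^2$-norm of $2\Psi'a(z_g)+\Psi b(z_g)$ is at most $C\|g\|$. Two partial integrations in \eqref{eq:Cform} therefore show that $F'[p](G_n^0)'''\to0$.

The linear map $G\mapsto F'[p]G'''$ on $C_c^\infty(U;\R)$ has finite rank, so it has a linear right inverse defined on its range. Hence there are $\tilde G_n\to0$ in a fixed finite-dimensional subspace of $C_c^\infty(U;\R)$ such that $G_n:=G_n^0-\tilde G_n$ satisfies $F'[p]G_n'''=0$. Choose $J$ containing all supports in its interior, and set $H_n:=G_n''$. Then $H_n$ has the form stated in \eqref{eq:osc}. Moreover, $G_n\to0$ in $C^1(J)$ and weakly in $H^2_0(J)$.

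\paragraph{Correctors.} Define
\[
c_1:=\frac{\Psi}{\gamma s^2}\in H^4(J),\qquad c_2:=-\frac{2a(z)}{\gamma s^4}\in H^3(J),
\]
and let $G$ be smooth and supported in $J$. In $\Cf(G''')\Psi-\Bf(c_1G')$ the terms with $G^{(5)}$ cancel. What remains is a sum of $G^{(4)}$ and $G'''$ with coefficients in $H^2$, of $G''$ with a bounded coefficient, and of $G'$ with a coefficient in $L^2$.

In $\Cf(G''')^\top z-\Bf^\top(c_2G)$ the terms with $G^{(4)}$ cancel, by \eqref{eq:CT}. What remains is a sum of $G'''$ and $G''$ with coefficients in $H^1$, and of $G'$ and $G$ with coefficients in $H^{-1}$. Consequently,
\[
\|\Cf(G''')\Psi-\Bf(c_1G')\|_{\Hc^{-2}_m}+\|\Cf(G''')^\top z-\Bf^\top(c_2G)\|_{\Hc^{-1}_m}\le C\|G\|_{H^2(J)} .
\]
Bounded linear maps preserve weak convergence. So Lemma~\ref{lem:mapping} gives
\[
u_n-c_1G_n'\rightharpoonup0\ \text{ in }H^2(J),\qquad z_n-c_2G_n\rightharpoonup0\ \text{ in }H^3(J).
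\]
Call a sequence \emph{negligible} if it is bounded in $H^1(J)$ and tends to zero uniformly. Since $H^1(J)$ embeds compactly into $C(J)$, the sequences
\[
u_n,\qquad a_n:=a(z_n),\qquad\alpha_n:=u_n'-c_1H_n,\qquad a_n'-s^2c_2H_n,\qquad\beta_n:=b(z_n)-s^2c_2H_n
\]
are negligible. This proves \eqref{eq:osc}.

\paragraph{The cubic term.} By \eqref{eq:Cform},
\[
(\Cf(h_n)u_n,z_n)=\int_JH_n'H_n\,(2c_1a_n+s^2c_2u_n)\,dx+\int_JH_n'\,(2\alpha_na_n+\beta_nu_n)\,dx .
\]
A product of two negligible sequences tends to zero in $H^1(J)$. After a partial integration, the second integral therefore tends to zero. The first equals
\[
-\frac12\int_JH_n^2\,(2c_1a_n+s^2c_2u_n)'\,dx=-\frac32\int_Js^2c_1c_2H_n^3\,dx+o(1).
\]
We have $-\frac32s^2c_1c_2=3\Psi a(z)/(\gamma^2s^4)$, and $(\cos t+\cos2t)^3$ has mean value $3/4$. This gives \eqref{eq:cubic}.\qed

\section{Two summation inequalities}\label{app:sum}

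Part (ii) below is the classical fact that Hilbert--Schmidt operators are absolutely summing \cite{Pelczynski}; we include its short proof.

\begin{lemma}\label{lem:sum}
Let $X,Y$ be real Hilbert spaces, and let $k$ run over a finite set of nonnegative integers.
\begin{enumerate}[(i)]
\item If $A\in\Lc(X,Y)$, $\sigma_k=A^*\rho_k+\beta_k$ and $\|w\|=1$, then
\[
\sum_k|\langle\sigma_k,w\rangle|\le\Big(\sum_k\|\rho_k\|^2\Big)^{1/2}+\Big(2\sum_k(k+1)^2\|A\sigma_k\|^2\Big)^{1/2}+\sum_k\|\beta_k\| .
\]
\item If $K$ is a Hilbert--Schmidt operator on $X$ and $d_k\in X$, then
\[
\sum_k\|Kd_k\|\le\sqrt3\,\|K\|_{\rm HS}\sup_{\|w\|=1}\sum_k|\langle d_k,w\rangle| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\nu$ be the spectral measure of $A^*A$ for the vector $w$, and let $\Pi_k$ be the spectral projection for $[0,\frac1{k+1}]$. Then $(\Id-\Pi_k)w=A^*\zeta_k$ with $\zeta_k:=A(A^*A)^{-1}(\Id-\Pi_k)w$. Hence
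\[
|\langle\sigma_k,w\rangle|\le\|\rho_k\|\|A\Pi_kw\|+\|\beta_k\|+\|A\sigma_k\|\|\zeta_k\| .
\]
The claim follows from the Cauchy--Schwarz inequality, because
\begin{align*}
\sum_k\|A\Pi_kw\|^2&\le\int_{\lambda>0}\lambda\,\#\{j\ge1:j\le1/\lambda\}\,d\nu(\lambda)\le1,\\
\sum_k\frac{\|\zeta_k\|^2}{(k+1)^2}&\le\int_{\lambda>0}\frac1\lambda\sum_{j>1/\lambda}\frac1{j^2}\,d\nu(\lambda)\le2 .
\end{align*}

(ii) Let $\lambda_j$ be the nonzero singular values of $K$, and let $\psi_j$ be corresponding orthonormal eigenvectors of $K^*K$. For independent random signs $\epsilon_j$, the vector $w:=\sum_j\epsilon_j\lambda_j\psi_j$ has norm $\|K\|_{\rm HS}$. Khintchine's inequality gives $\|Kd_k\|\le\sqrt3\,\mathbb E|\langle d_k,w\rangle|$. Now sum over $k$.
\end{proof}

\end{document}
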